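\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\isint}{\mathrm{int}}
\newcommand{\threeexptime}{\textsc{3ExpTime}}

\title{Threshold counting quantifiers in Presburger arithmetic\\
can be eliminated by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chistikov, Haase and Mansutti that
Presburger arithmetic with threshold counting quantifiers $\exists^{\ge c}y$,
with $c$ in binary, has a \threeexptime{} quantifier elimination procedure.
A quantifier-free formula with at least $c$ solutions has $c$ solutions within
$c$ periods of the roots of its inequalities, so it is enough to try all
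$c$-tuples of such points. The analysis follows two parameters and uses no
earlier result. In particular, Oppen's bound for ordinary Presburger arithmetic
is obtained as the case $c=1$.
\end{abstract}

\section{Introduction}

Many questions about a system of constraints ask whether it has sufficiently
many solutions. In \emph{Presburger arithmetic}, first-order logic over
$\langle\Zed,+,<\rangle$, such questions are expressed by the \emph{threshold
counting quantifier}: $\exists^{\ge c}y\,\varphi$ says that $\varphi$ holds for
$c$ or more integers~$y$. Presburger~\cite{Pre29} showed how to eliminate
ordinary quantifiers, and Oppen~\cite{Opp78} proved that Cooper's
procedure~\cite{Coo72} does so in triply exponential time. A threshold
quantifier can be unfolded into $c$ ordinary ones, but for $c$ in binary,
applying Oppen's bound to the result costs a fourth exponential. The main
theorem of Chistikov, Haase and Mansutti~\cite{CHM21} is that three
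exponentials suffice.

This paper proves their theorem by a direct substitution argument. The whole
proof is in Sections~\ref{sec:one} and~\ref{sec:all}.

\paragraph{Earlier proofs.}
The procedure of~\cite{CHM21} first eliminates the stronger quantifier
$\exists^{\ge x}y$, whose threshold is a variable. It normalises coefficients,
enumerates residue classes and orderings of terms, counts the solutions in each
segment, and adds up the counts. The resulting linear terms are too numerous
for an elementary bound, so for a constant threshold a further step removes
them again. The number of cases is controlled by a bound on hyperplane
arrangements, and the cases are listed using linear programming.

The simplest earlier proof that we know of comes from the work of Habermehl and
Kuske~\cite[Section~3.1]{HK23}, who credit the unary case to G\"oller. They
translate threshold quantifiers into ordinary ones in polynomial time. The
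translation recursively halves the set of solutions, merges the two recursive
calls by the Fischer--Rabin trick~\cite{FR74}, and defers the tests caused by
odd thresholds so that $\varphi$ is not duplicated. To eliminate the remaining
quantifiers in \threeexptime, one then appeals to Oppen's theorem.

Our proof needs no counting of segments, no case distinction over orderings or
residues, and no translation. Nor does it appeal to Oppen's theorem. It is a
short proof of that theorem which works for every $c$ just as it does for $c=1$.

\paragraph{Key techniques.}
As a function of $y$, the truth value of a quantifier-free formula is periodic
between consecutive roots of its inequalities. Cooper~\cite{Coo72} used this to
find one solution within one period of a root. We observe that $c$ solutions
can be found within $c$ periods of the roots. They can all be drawn from a
single list of candidates, in a single elimination round. The threshold then
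affects constants and the length of the formula, but no coefficient and no
modulus. Trying all $c$-tuples raises the cost of a round to the power $O(c)$.
This is affordable because a triply exponential quantity raised to an
exponential power is still triply exponential.

The other ingredients are classical. Substituting fractions, without first
passing to a common multiple of the coefficients, goes back to Reddy and
Loveland~\cite{RL78} and Weispfenning~\cite{Wei90}. Bounding coefficients and
moduli separately from constants is also standard;
see~\cite{RL78,FR79,Kla08,HK23}.

\paragraph{Further related work.}
Counting quantifiers with variable thresholds were first eliminated by
Apelt~\cite{Ape66} and Schweikardt~\cite{Sch05}. Habermehl and
Kuske~\cite{HK15,HK23} eliminate modulo counting quantifiers in the style of
Reddy and Loveland, and their procedure is the closest in method to ours.
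Bounds in space and in alternating time for several counting extensions are
given in~\cite{CHM22,HK23}. The general fact that a block of existential
quantifiers is cheaper than the same number of alternating ones is studied
in~\cite{RL78,Wei90,HKMMZ24}. We do not revisit the other results
of~\cite{CHM21}, on variable thresholds and modulo counting.

\section{Presburger arithmetic with threshold counting quantifiers}
\label{sec:prelim}

\paragraph{Basic syntax.}
A \emph{term} is an expression $a_1x_1+\dots+a_kx_k+a_0$ with distinct
variables $x_i$, integer \emph{coefficients} $a_1,\dots,a_k$ and an integer
\emph{constant} $a_0$. Sums and integer multiples of terms are always
simplified to this form. An \emph{atom} is an \emph{inequality} $t<0$ or a
\emph{modulo constraint} $t\equiv_q0$, where $t$ is a term and the integer
$q\ge1$ is the \emph{modulus}. Formulae are built from atoms with Boolean
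connectives and quantifiers $\exists^{\ge c}y$, where the integer $c$ is the
\emph{threshold}. All numbers are written in binary.

\paragraph{Semantics.}
An \emph{assignment} $\nu$ maps variables, and hence terms, to integers. It
satisfies $t<0$ if $\nu(t)$ is negative, and $t\equiv_q0$ if $q$ divides
$\nu(t)$. Given $\nu$ and a formula $\exists^{\ge c}y\,\varphi$, a
\emph{witness} is an integer $w$ such that $\nu$, with the value of $y$ changed
to $w$, satisfies $\varphi$. The formula holds under $\nu$ if there are at
least $c$ witnesses, possibly infinitely many. Formulae that hold under the
same assignments are \emph{equivalent}.

\paragraph{Syntactic abbreviations.}
We read $\exists y$ as $\exists^{\ge1}y$, and $\forall y$ as
$\lnot\exists^{\ge1}y\,\lnot$. A formula $\exists^{\ge c}y\,\varphi$ with
$c\le0$ can be replaced by $\lnot(0<0)$, so all thresholds are assumed
positive.

\paragraph{Parameters of formulae.}
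We need two.
\begin{itemize}
\item The \emph{length} of a formula is its number of symbols.
\item Its \emph{height} is the least integer $h\ge1$ that bounds all its moduli
and the absolute values of all its coefficients. Constants and thresholds do
not count towards the height.
\end{itemize}

\section{A quantifier elimination procedure for one threshold quantifier}
\label{sec:one}

This section proves the following lemma. The procedure has two steps.

\begin{lemma}\label{lem:one}
Let $\Phi=\exists^{\ge c}y\,\varphi$ have length $\ell$ and height $h$, with
$\varphi$ quantifier-free. In time $(\ell\cdot c\cdot h!)^{O(c)}$ one can
compute an equivalent quantifier-free formula $\Psi$, over the free variables
of $\Phi$, of height at most $2h^2$.
\end{lemma}

\paragraph{Step I: List the candidates.}
A \emph{fraction} is an expression $s/a$, where $s$ is a term without $y$ and
$a$ is a positive integer. Its \emph{value} under $\nu$ is the rational number
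$\nu(s)/a$. We write each term of $\varphi$ as $by+t$, where $y$ does not occur
in $t$.
\begin{itemize}
\item Let $m=h!$. Every modulus of $\varphi$ divides $m$.
\item The \emph{roots} are the fraction $0/1$ and, for each inequality $by+t<0$
of $\varphi$ with $b\neq0$, the fraction $-t/b$, written with denominator $|b|$.
\item The set of \emph{candidates} is
\[
  U=\bigl\{\,(s+j)/a \;:\; s/a\text{ is a root},\ j\in\Zed,\ |j|\le acm\,\bigr\}.
\]
\end{itemize}

\begin{claim}\label{cl:near}
If $\Phi$ holds under $\nu$, then at least $c$ witnesses are values of
candidates.
\end{claim}

\begin{proof}
Let $R$ be the finite, non-empty set of values of the roots. Call an integer
\emph{near} if its distance from $R$ is at most $cm$. Every near integer $w$ is
the value of a candidate: if $|w-\nu(s)/a|\le cm$ for a root $s/a$, take
$j=aw-\nu(s)$. So it suffices to find $c$ near witnesses.

If all witnesses are near, we are done. Otherwise, take a witness $w$ that is
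not near and a point $\rho\in R$ closest to it. Suppose that $w>\rho+cm$; the
case $w<\rho-cm$ is symmetric. The interval $(\rho,w]$ contains no point of
$R$, so no inequality of $\varphi$ changes its truth value as $y$ ranges over
it. The modulo constraints depend only on the residue of $y$ modulo~$m$. Hence
every integer in $(\rho,w]$ that is congruent to $w$ modulo $m$ is a witness.
Exactly $c$ of these lie in $(\rho,\rho+cm]$, and they are near.
\end{proof}

\paragraph{Step II: Substitute all $c$-tuples of candidates.}
For candidates $u=s/a$ and $u'=s'/a'$, we obtain three formulae by clearing
denominators.
\begin{itemize}
\item Let $\isint(u)$ be the atom $s\equiv_a0$.
\item Let $u\prec u'$ be the atom $a's-as'<0$.
\item Let $\varphi[u]$ be the result of rewriting each atom of $\varphi$ as
follows:
\[
  by+t<0\ \longrightarrow\ bs+at<0,
  \qquad\quad
  by+t\equiv_q0\ \longrightarrow\ bs+at\equiv_{aq}0 .
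\]
\end{itemize}
The procedure outputs
\begin{equation}\label{eq:psi}
  \Psi\;=\bigvee_{(u_1,\dots,u_c)\in U^c}
  \Bigl(\ \bigwedge_{i=1}^{c-1}u_i\prec u_{i+1}
  \ \land\ \bigwedge_{i=1}^{c}\bigl(\isint(u_i)\land\varphi[u_i]\bigr)\Bigr).
\end{equation}
Only free variables of $\Phi$ occur in $\Psi$. The next two claims complete the
proof of Lemma~\ref{lem:one}.

\begin{claim}\label{cl:equiv}
The formulae $\Phi$ and $\Psi$ are equivalent.
\end{claim}

\begin{proof}
Fix $\nu$. The atom $u\prec u'$ says that the value of $u$ is smaller than that
of $u'$. The atom $\isint(u)$ says that the value $w$ of $u=s/a$ is an integer.
In that case $\nu(bs+at)=a\,(bw+\nu(t))$ with $a>0$, so each rewritten atom
holds exactly when the original atom holds at $y=w$. Thus
$\isint(u)\land\varphi[u]$ says that the value of $u$ is a witness, and $\Psi$
says that at least $c$ distinct witnesses are values of candidates. This
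implies $\Phi$, and the converse is Claim~\ref{cl:near}.
\end{proof}

\begin{claim}\label{cl:cost}
The formula $\Psi$ has height at most $2h^2$ and is computed in time
$N^{O(c)}$, where $N=\ell cm$.
\end{claim}

\begin{proof}
In a candidate $s/a$, both $a$ and the coefficients of $s$ are at most $h$ in
absolute value, because the shift $j$ changes only the constant. So the atoms
of Step~II have coefficients at most $2h^2$ in absolute value, and moduli at
most $h^2$.

There are at most $\ell$ roots, so there are at most $\ell(2hcm+1)\le3N^2$
candidates and at most $(3N^2)^c$ disjuncts in~\eqref{eq:psi}. A disjunct has
at most $c(\ell+2)$ atoms. Each is obtained by $O(\ell)$ additions and
multiplications of numbers with $O(\ell+\log N)$ bits. Hence a disjunct takes
time $N^{O(1)}$, and since $N\ge2$ the total is $N^{O(c)}$.
\end{proof}

\section{Eliminating all threshold counting quantifiers}
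\label{sec:all}

Iterating Lemma~\ref{lem:one} gives the main theorem of~\cite{CHM21}.

\begin{theorem}\label{thm:main}
Given a formula of length $n$ of Presburger arithmetic with threshold counting
quantifiers, with all numbers in binary, one can compute an equivalent
quantifier-free formula in deterministic time $2^{2^{2^{O(n)}}}$.
\end{theorem}

\begin{proof}
As long as a quantifier remains, pick a subformula $\exists^{\ge c}y\,\varphi$
with $\varphi$ quantifier-free and replace it using Lemma~\ref{lem:one}. Each
such \emph{round} preserves equivalence, removes one quantifier, and neither
copies nor changes any other. So there are at most $n$ rounds, and $c\le2^n$ in
each. Let $h_i$ and $\ell_i$ be the height and length of the whole formula
after $i$ rounds.

\emph{Height.} We have $h_0\le2^n$ and $h_{i+1}\le2h_i^2$, that is,
$2h_{i+1}\le(2h_i)^2$. Hence every $h_i$ is at most
\[
  H=2^{(n+1)2^n}.
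\]

\emph{Length and time.} Let $M=2^n\cdot H!$, which bounds the factor
$c\cdot h!$ of Lemma~\ref{lem:one} in every round. Round $i+1$, including the
work of finding the subformula and copying its context, therefore takes time at
most $(\ell_iM)^E$, for some $E=O(2^n)$ independent of $i$. This also bounds
$\ell_{i+1}$, so $\ell_{i+1}M\le(\ell_iM)^{E+1}$. By induction,
$\ell_iM\le(nM)^{(E+1)^i}$, and so each of the at most $n$ rounds takes time at
most $(nM)^{(E+1)^n}$. The binary logarithm of this bound is
\[
  (E+1)^n\cdot\log(nM)\;\le\;2^{O(n^2)}\cdot(2n+H^2)\;=\;2^{2^{O(n)}}.
  \qedhere
\]
\end{proof}

If the input is a sentence, then the output has no variables and can be
evaluated in time polynomial in its length. The theory is therefore decidable
in \threeexptime.

\paragraph{The form of the output.}
The analysis in~\cite{CHM21} also bounds the terms and moduli of the output,
with $O(n^2)$ as the topmost exponent. Theorem~\ref{thm:main} did not need such
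bounds, but they can be read off its proof, as Appendix~\ref{app} shows.

\begin{proposition}\label{prop:shape}
Within the time bound of Theorem~\ref{thm:main}, one can ensure that in the
output
\begin{enumerate}
\item[(i)] the absolute values of the coefficients, and the number of distinct
terms when constants are ignored, are at most $2^{2^{O(n)}}$;
\item[(ii)] the absolute values of the constants are at most
$2^{2^{2^{O(n)}}}$;
\item[(iii)] every modulo constraint has the form $x-r\equiv_Q0$ with $x$ a
variable and $0\le r<Q$, for one common modulus $Q\le2^{2^{2^{O(n)}}}$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

The classical test-point method eliminates $\exists^{\ge c}y$ once the window
around each root is made $c$ times wider and $c$ points are tested together.
The height bound in Lemma~\ref{lem:one} does not depend on $c$, and this keeps
the running time triply exponential. The argument needs $c$ to be a number,
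since $c$ fixes the width of the windows. It therefore says nothing about the
question, discussed in~\cite{CHM21}, of whether the theory with variable
thresholds $\exists^{\ge x}y$ has elementary complexity.

\appendix
\section{Missing proof from Section~\ref{sec:all}}
\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Let $H$ and $M$ be as in the proof of Theorem~\ref{thm:main}.

(i) The output has at most $n$ variables and its coefficients lie in $[-H,H]$.
Ignoring constants, it has at most $(2H+1)^n=2^{2^{O(n)}}$ terms.

(ii) Suppose that, before some round, all constants are at most $C$ in absolute
value, where $C\ge HM$. The shifts in Step~I satisfy $|j|\le acm\le HM$, so the
numerators of the candidates have constants at most $2C$ in absolute value. The
atoms of Step~II then have constants at most $4HC$ in absolute value. Initially
we may take $C=HM\ge2^n$, so the final bound is $(4H)^nHM=2^{2^{2^{O(n)}}}$.

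(iii) Let $Q=H!$. After the last round every modulus divides $Q$, so the truth
of a constraint $t\equiv_q0$ depends only on the residues modulo $Q$ of its
variables $x_1,\dots,x_k$. Replace it by the disjunction of the formulae
$\bigwedge_{i=1}^k(x_i-r_i\equiv_Q0)$ over those
$(r_1,\dots,r_k)\in\{0,\dots,Q-1\}^k$ that satisfy it. Here an empty
disjunction is $0<0$ and an empty conjunction is $\lnot(0<0)$. There are at
most $Q^n=2^{2^{2^{O(n)}}}$ tuples to try for each constraint, so the time
bound is preserved. The new modulo constraints have coefficient $1$ and
constants smaller than $Q$ in absolute value, so (i) and (ii) still hold.
\end{proof}

\end{document}
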